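\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Exp}{\operatorname{Exp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\numberwithin{equation}{section}
\theoremstyle{change}\theorembodyfont{\em}
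\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\newtheorem{Cor}[Lem]{Corollary.}
\newtheorem{Def}[Lem]{Definition.}

\begin{document}

\begin{center}
{\bfseries\Large Minimax estimation of the L\'evy measure\\[2mm]
of a jump-type CIR process\\[2mm] from discrete time observations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Cox--Ingersoll--Ross (CIR) process with jumps given by a subordinator is observed at the times $0,\Delta,\dots,n\Delta$. Its drift, volatility and L\'evy measure are all unknown. We determine the minimax rate for estimating the L\'evy density, for every step $\Delta\le1$, in the subcritical, critical and supercritical cases. One explicit estimator attains all these rates. In spite of the Wiener component, the subcritical rate at a fixed step is polynomial: it equals $n^{-s/(2s+2\nu+5)}$, where $s$ is the smoothness and $\nu$ is the Feller index. In the critical case the rate at a fixed step is polynomial, logarithmic or trivial, according to the mean immigration. In the supercritical case consistency requires $\Delta\to0$, and the error decays at best logarithmically in $\Delta$. At a fixed step we also find the minimax rate for the constant term of the drift, which is slower than $n^{-1/2}$ even for compound Poisson jumps.
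\end{abstract}

\section{Introduction}

The CIR process \cite{CIR} and its versions with jumps are standard models for interest rates, default intensities and stochastic volatility. They are also basic examples of continuous state branching processes with immigration (CBI processes). We study the non-negative solution of
\begin{equation}\label{SDE}
 \dd Y_t=(a-bY_t)\,\dd t+\sigma\sqrt{Y_t}\,\dd W_t+\dd J_t,\qquad Y_0=y_0,
\end{equation}
where $a,y_0\ge0$, $b\in\RR$, $\sigma>0$, $W$ is a Wiener process, and $J$ is an independent driftless subordinator with L\'evy measure $m$. The process is subcritical, critical or supercritical according as $b>0$, $b=0$ or $b<0$. If $m$ is a positive multiple of an exponential law, we speak of a basic affine jump-diffusion (BAJD), see Duffie and G\^arleanu \cite{DG}.

Barczy, Ben Alaya, Kebaier and Pap \cite{BBKP} found the limit laws of the maximum likelihood estimator of $b$ in the three cases, when the whole path is observed and $a,\sigma,m$ are known. A continuous record displays every jump. In applications one has only the values
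\[
 X_k:=Y_{k\Delta},\qquad k=0,\dots,n,
\]
in which jumps and diffusion are mixed, and no parameter is known. We ask how much of the model can then be recovered, and how fast. Throughout, $\Delta\in(0,1]$ and $T:=n\Delta\ge2$.

The answer is governed by the time that $Y$ spends near zero. Put
\[
 \nu:=\frac{2a}{\sigma^2},\qquad \delta:=\frac2{\sigma^2}\Bigl(a+\int_0^\infty z\,m(\dd z)\Bigr),
\]
and, for $q>0$,
\begin{equation}\label{Gamma}
 \Gamma(q):=(1\vee q)^{-\nu}\times
 \begin{cases}
  T&\text{if } b>0,\\
  \int_0^T(1+(q\wedge1)t)^{-\delta}\,\dd t&\text{if } b=0,\\
  T\wedge(1+\log^+(1/q))&\text{if } b<0.
 \end{cases}
\end{equation}
When it is large, $\Gamma(q)$ is the order of $\int_0^T\EE\,\ee^{-qY_t}\,\dd t$. Write $\theta$ for the full parameter, and let $h_\theta>0$ be the solution of
\begin{equation}\label{Psi}
 \Psi(h):=h^{2s+1}\,(1+\Delta/h^2)^{-2}\,\Gamma(\Delta/h^2)=1 .
\end{equation}
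Our main result (Theorems \ref{upper} and \ref{lower}) is that \emph{$h_\theta^s$ is the minimax rate for estimating an $s$-H\"older L\'evy density in $L^2$ on a compact subinterval of $(0,\infty)$.} No relation between $n$ and $\Delta$ is imposed, $m$ may be infinite, and $Y$ may hit zero. The reason behind \eqref{Psi} is that the diffusion erases a detail of $m$ of width $h$, unless the process is below the level $h^2/\Delta$ and the jump occurs within a time $h^2$ of the next observation.

For a fixed step, $\Gamma(1)$ has order $n$ if $b>0$, order $n^{1-\delta}$ if $b=0$ and $\delta<1$, and order $\log n$ if $b=0$ and $\delta=1$. Otherwise it is bounded. The minimax rates are then
\[
 \Gamma(1)^{-\frac{s}{2s+2\nu+5}}\quad\text{for } m,\qquad\qquad
 \Gamma(1)^{-\frac{1-\alpha}{2-2\alpha+\nu}}\quad\text{for } a,
\]
the second one for $a>0$ and $m((z,\infty))=O(z^{-\alpha})$ at zero, $\alpha\in[0,1)$ (Theorem \ref{thma}). The parameters $b$ and $\sigma$ can always be estimated with an error of order at most $T^{-1/2}$.

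Most earlier work on \eqref{SDE} concerns finite dimensional parameters. Overbeck \cite{Ove} treated the diffusion case. Ben Alaya, Kebaier, Pap and Tran \cite{BKPT} obtained local asymptotic properties for $b$ from continuous and from high frequency data, with $a,\sigma,m$ known. Both \cite{BBKP} and \cite{BKPT} leave the estimation of $a$ open. Conditional least squares estimators for CBI processes, see Huang, Ma and Zhu \cite{HMZ} and Barczy, K\"ormendi and Pap \cite{BKP}, see $a$ and $m$ only through $a+\int z\,m(\dd z)$.

The closest nonparametric work is that of Xu \cite{Xu}, who proved consistency and an asymptotic risk bound for a minimum distance estimator of $m$ in the ergodic model at a fixed step. We know of no minimax lower bound for this problem, and of no result on it in the non-ergodic cases. For L\'evy processes with a Gaussian part, the optimal rates at a fixed step are logarithmic, see Neumann and Rei\ss{} \cite{NR}, and Kappus and Rei\ss{} \cite{KR} for arbitrary steps. Belomestny \cite{Bel} obtained logarithmic minimax rates for stationary affine models in which the non-negative coordinates do not jump. We borrow from these papers the idea of inverting an empirical transform of the transition law. The use of higher derivatives to remove the drift and the diffusion appears in \cite{NR} and in Comte and Genon-Catalot \cite{CGC}.

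Section \ref{S2} describes the parameter class and the transition law, and Section \ref{S3} deals with occupation times. The estimator is built in Section \ref{S4}. Sections \ref{S5} and \ref{S6} contain the upper and the lower bound, and Section \ref{S7} treats $a$. Sections \ref{S8}--\ref{S10} give the rates in the three cases. Estimators of $b$ and $\sigma$ are constructed in Appendix \ref{App}.

The main new phenomenon is that the degeneracy of the diffusion at zero turns a severely ill-posed problem into a mildly ill-posed one, of degree $\nu+2$. The new tools are an inversion formula along the Riccati flow, which is stable uniformly in $\Delta$ and $b$, and sharp $\chi^2$ bounds for the transition laws. No mixing argument is needed. We obtain rates but not sharp constants, we take $s$ and $\alpha$ as known, and we treat $a$ only at a fixed step.

\section{Preliminaries}\label{S2}

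Put $c:=\sigma^2/2$ and $\theta:=(a,b,c,m,y_0)$. Fix $s>0$, $K\ge2$, a non-degenerate compact interval $I$, and a bounded open interval $I'\supset I$ with $\inf I'>0$. Let $\cB:=[-K,K]\times[1/K,K]$. By $C^s$ we mean the usual H\"older space, with a Lipschitz $(s-1)$th derivative if $s$ is an integer.

\begin{Def}\label{class}
The class $\Theta$ consists of all $\theta$ such that $a,y_0\in[0,K]$, $(b,c)\in\cB$, either $b=0$ or $|b|\ge1/K$, $\delta\ge1/K$,
\[
 \int_0^\infty\bigl(z\log^+(1/z)+z^4\bigr)\,m(\dd z)\le K,
\]
and $m$ has on $I'$ a density, also denoted by $m$, of $C^s$ norm at most $K$.
\end{Def}

The constants $C$, and those implied by $\ls$ and $\asymp$, depend only on $s,K,I,I'$ unless we say otherwise. We write $Z=\OP(Z')$ if $\PP_\theta(|Z|>LZ')\to0$ as $L\to\infty$, uniformly in $\theta\in\Theta$, $n$, $\Delta$ and any other free variables. The real part of $\zeta\in\mathbb C$ is always denoted by $\rho$.

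Define
\begin{gather*}
 R(\zeta):=b\zeta+c\zeta^2,\qquad F(\zeta):=a\zeta+F_0(\zeta),\qquad F_0(\zeta):=\int_0^\infty(1-\ee^{-\zeta z})\,m(\dd z),\\
 \kappa_t:=c\int_0^t\ee^{-bu}\,\dd u,\quad \beta_t:=\frac{\ee^{-bt}}{\kappa_t},\quad
 v_t(\zeta):=\frac{\ee^{-bt}\zeta}{1+\kappa_t\zeta},\quad \phi_t(\zeta):=\int_0^tF(v_u(\zeta))\,\dd u .
\end{gather*}
Then $\partial_tv_t=-R(v_t)$ and $v_{t+u}=v_t\circ v_u$. We omit the index $t$ when $t=\Delta$. By \cite[Proposition 2.1 and Theorem 3.1]{BBKP}, equation \eqref{SDE} has a unique strong solution. It is a Markov process, and its transition kernel satisfies
\begin{equation}\label{LT}
 \int\ee^{-\zeta x}P_t(y,\dd x)=\exp\{-yv_t(\zeta)-\phi_t(\zeta)\},\qquad \rho\ge0 .
\end{equation}
In particular $\EE Y_t\ls1+t$ if $b\ge0$, and $\EE Y_t\ls\ee^{2Kt}$ in general.

Let $\pi_j(x):=\ee^{-x}x^j/j!$. Let $\gamma_{l,t}$ be the gamma law with shape $l$ and scale $\kappa_t$, which for $l=0$ is the Dirac measure $\mathsf D_0$ at zero. The kernel
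\begin{equation}\label{mix}
 Q_t^{(l)}(y,\cdot):=\sum_{j\ge0}\pi_j(\beta_ty)\,\gamma_{l+j,t}
\end{equation}
has Laplace transform $(1+\kappa_t\zeta)^{-l}\ee^{-yv_t(\zeta)}$. For $t=0$ it is the identity. With $Q_t:=Q_t^{(0)}$ we have $P_t(y,\cdot)=Q_t(y,\cdot)*P_t(0,\cdot)$.

We shall use the following elementary facts. The function $\kappa_t$ increases, $\beta_t$ decreases, and $\kappa_t\asymp1/\beta_t\asymp t$ for $t\le2$. For $(b,c)\in\cB$, $t>0$ and $\rho\ge0$,
\begin{equation}\label{beta}
 \frac{\beta_t}{\kappa_t}=\Bigl(\frac{b}{2c\sinh(bt/2)}\Bigr)^2\le\frac1{(ct)^2},\qquad
 |v_t(\zeta)|\le\beta_t\le\frac{t^{-1}+b^-}{c},
\end{equation}
where the first formula is read as a limit if $b=0$. For $\theta\in\Theta$ and $x\ge0$,
\begin{equation}\label{Fb}
 |F'(\zeta)|\ls1,\qquad |F''(\zeta)|\ls1\wedge\rho^{-1},\qquad F(x)=c\delta x+O(x^2),\qquad F(x)\gs1\wedge x .
\end{equation}
Finally, since $\int_0^2(1\wedge z/t)\,\dd t\ls z(1+\log^+(1/z))$,
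\begin{equation}\label{split}
 \phi_t(\zeta)=\nu\log(1+\kappa_t\zeta)+\int_0^tF_0(v_u(\zeta))\,\dd u,\qquad \int_0^2|F_0(v_u(\zeta))|\,\dd u\ls1 .
\end{equation}

\section{Laplace transform of $Y_t$ and the time spent near zero}\label{S3}

For $q>0$ put
\[
 u_q(t):=\ee^{-\phi_t(q)},\qquad U(q):=\Delta\sum_{k<n}u_q(k\Delta),\qquad S(q):=\Delta\sum_{k<n}\ee^{-qX_k}.
\]
We show that the statistic $S(q)$ has the order $\Gamma(q)$. The function $\Gamma$ is continuous and non-increasing, $\Gamma\le T$, $\Gamma(1)\gs1$, and
\begin{equation}\label{doubling}
 \Gamma(q/x)\le x^{\delta+1}\Gamma(q)\quad(x\ge1),\qquad
 \Gamma\Bigl(\frac\Delta{h^2}\Bigr)\asymp\Bigl(1+\frac\Delta h\Bigr)^{-2\nu}\Gamma\Bigl(\frac\Delta{(h+\Delta)^2}\Bigr).
\end{equation}
For the last relation, consider $h\ge\Delta$ and $h<\Delta$ separately. It follows that $x\Psi(h)\le\Psi(xh)\le x^C\Psi(h)$ for $x\ge1$, that $h_\theta$ is well defined, and that $h_\theta\ls1$.

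\begin{Lem}\label{size}
We have $u_q(t)\asymp q^{-\nu}u_1(t)$ for $q,t\ge1$. For $q\le1$ and $t\ge0$ we have $u_q(t)\asymp1$ if $b>0$, $u_q(t)\asymp(1+qt)^{-\delta}$ if $b=0$, and
\[
 \exp\{-Cq\ee^{Kt}\}\le u_q(t)\le\exp\{-(t-K\log(1/q))^+/C\}\qquad\text{if } b<0 .
\]
Consequently, $\Gamma(q)\ls U(q)\ls1+\Gamma(q)$ for all $q>0$.
\end{Lem}

\pf For $q\ge1$ we have $0\le v_t(q)-v_t(1)\le\beta_t/\kappa_t\ls t^{-2}$. So \eqref{split} gives $\phi_t(q)-\phi_t(1)=\nu\log q+O(1)$ for $t\ge1$. Let $q\le1$. Then $v_t(q)\le\ee^{-t/K}$ if $b>0$, and $v_t(q)=q/(1+cqt)$ if $b=0$. If $b<0$, then $(\ee^{-t/K}/q+K^2)^{-1}\le v_t(q)\le q\ee^{Kt}$. The three estimates now follow from \eqref{Fb}. As $u_q$ decreases, $0\le U(q)-\int_0^Tu_q(t)\,\dd t\le1$, and integration gives the last claim. \proofend

\begin{Lem}\label{occ}
Let $f:[0,\infty)\to[0,1]$ be non-increasing and $\tau\in(0,2]$. Put $S_N:=\tau\sum_{k<N}f(Y_{k\tau})$ and $U_N:=\tau\sum_{k<N}P_{k\tau}f(0)$. For any initial value, $\EE S_N\le U_N$ and $\EE S_N^2\le2U_N^2$. For $\theta\in\Theta$ with $b\ge0$, we have $U_N=\OP(1+S_N)$.
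\end{Lem}

\pf Since $Q_t(y,\{0\})=\ee^{-y\beta_t}$,
\begin{equation}\label{sandwich}
 \ee^{-y\beta_t}P_tf(0)\le P_tf(y)\le P_tf(0).
\end{equation}
Together with the Markov property this gives the moment bounds. It also shows that $P_tf(0)$ is non-increasing, so $U_N$ is subadditive in $N$.

Fix $L\ge1$ and an integer $M$. We may assume $U_N\ge2\cdot8^M$. For $0\le j\le M$ let $n_j$ be the first index with $U_{n_j}\ge8^{j-M}U_N$. The increments of $U$ are at most $2$, so $U_{n_{j+1}}\ge4U_{n_j}$. Also $t_j:=n_j\tau\ge2$. Call $j<M$ good if $Y_{t_j}\le Lt_j$. Since $\EE Y_{t_j}\ls t_j$, at least $M/2$ indices are good with probability at least $1-C/L$.

Condition on the past at time $t_j$, with $j$ good, and apply \eqref{sandwich} to the lags $t\ge t_j$. By \eqref{beta}, the conditional mean of $S_{n_{j+1}}-S_{n_j}$ is at least
\[
 \ee^{-LK}(U_{n_{j+1}-n_j}-U_{n_j})\ge\tfrac12\ee^{-LK}U_{n_{j+1}} .
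\]
Its conditional second moment is at most $2U_{n_{j+1}}^2$. By the Paley--Zygmund inequality, it exceeds $\frac14\ee^{-LK}8^{-M}U_N$ with conditional probability at least $\ee^{-2LK}/32$. Hence
\[
 \PP\bigl(S_N<\tfrac14\ee^{-LK}8^{-M}U_N\bigr)\le C/L+(1-\ee^{-2LK}/32)^{M/2}.
\]
Choose first $L$ and then $M$ large. \proofend

\begin{Cor}\label{Sq}
We have $\EE S(q)^2\le2U(q)^2$, $S(q)=\OP(1+\Gamma(q))$ and $\Gamma(q)=\OP(1+S(q))$.
\end{Cor}

\pf Only the last claim for $b<0$ remains. If $\Gamma(q)$ is large, then $q$ is small and $\Gamma(q)\ls t_*:=T\wedge\frac{\log(1/q)}{4K}$. For $t\le t_*$ we have $\EE(1-\ee^{-qY_t})\le q\,\EE Y_t\ls q^{1/2}$. Hence $\PP(S(q)<t_*/2)\ls q^{1/2}$. \proofend

\section{Inversion formula and construction of the estimator}\label{S4}

The data give access to $\phi=\phi_\Delta$, whereas we need $F$. Fix $p:=\lceil2s\rceil+3$. For a bandwidth $h\in(0,1]$ and $\rho>0$ put
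\[
 r:=h\wedge\Delta^{1/p},\qquad q:=\frac{\Delta}{(r+\Delta)^2},\qquad
 w_0:=1,\qquad w_i(\zeta):=r^i+\frac{\Delta\rho}{1+\Delta\rho}\,\rho^{-i}\quad(i\ge1).
\]
This meaning of $q$ is kept in Sections \ref{S4} and \ref{S5}. The weights satisfy
\begin{equation}\label{w}
 w_iw_j\ls w_{i+j},\qquad \Delta w_{2j}\le(1+\rho^{-1})\,w_j^2 .
\end{equation}
For the first inequality, distinguish $r\rho\le1$ and $r\rho>1$.

In the next three statements $F$ comes from some $\theta\in\Theta$, while $(b,c)$ is an \emph{arbitrary} point of $\cB$.

\begin{Lem}\label{phib}
For $1\le i\le2p+4$ and $\rho>0$, we have $|\phi^{(i)}(\zeta)|+|\nabla_{b,c}\,\phi^{(i)}(\zeta)|\ls w_i(\zeta)$.
\end{Lem}

\pf For $t\le1$, the formula for $v_t$ gives
\[
 |v_t'|+|\nabla v_t'|\ls(1+t\rho)^{-2},\qquad |\nabla v_t|\ls t|v_t|+t|v_t|^2,\qquad \Re v_t\gs t|v_t|^2 .
\]
Thus $|F''(v_t)\nabla v_t|\ls1$ by \eqref{Fb}. From $\phi'=\int_0^\Delta F'(v_t)v_t'\,\dd t$ we get $|\phi'|+|\nabla\phi'|\ls\Delta/(1+\Delta\rho)$. Now apply Cauchy's estimate on a disc of radius $\rho/2$. \proofend

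For holomorphic $f$ we have $\partial_t^2f(v_t)=(R^2f''+RR'f')(v_t)$. The chain rule therefore defines explicit coefficients $\ell_i$, depending on $(b,c)$ but not on $f$, such that
\[
 \partial_\lambda^p\partial_t^2f(v_t(\lambda))=\sum_{i=1}^{p+2}\ell_i(t,\lambda)\,f^{(i)}(v_t(\lambda)).
\]

\begin{Lem}\label{stab}
Let $\Re\lambda=1$ and $|\lambda|\le2/h$, and write $v_t=v_t(\lambda)$ and $\rho_t=\Re v_t$. There is a constant $C_0$ such that $|v_t|\le C_0/h$ for all $t\ge0$. Moreover,
\[
 \frac{w_p(\lambda)}\Delta+\sum_{i=1}^{p+2}\int_0^\infty|\ell_i(t,\lambda)|\,w_i(v_t)\,(1+\rho_t^{-1/2})\,\dd t\ls1+\Delta|\lambda|^2 .
\]
\end{Lem}

\pf The first term is at most $2$. For $l\ge1$ we have $|v_t^{(l)}|\le l!\,|v_t|\,|\lambda|^{-l}/|1+\kappa_t\lambda|$. Also, $\zeta^j(R^2f''+RR'f')^{(j)}(\zeta)$ is a sum of terms $\zeta^if^{(i)}(\zeta)$, $1\le i\le j+2$, each multiplied by a quadratic form in $(b,c\zeta)$. Fa\`a di Bruno's formula and a direct computation give
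\[
 |\ell_i(t,\lambda)|\ls\frac{(|b|+|v_t|)^2\,|v_t|^i}{|\lambda|^p\,|1+\kappa_t\lambda|},\qquad
 \rho_t=\ee^{-bt}\,\frac{1+\kappa_t|\lambda|^2}{|1+\kappa_t\lambda|^2}.
\]

Case I: $t\le1/|\lambda|$. Here $|v_t|\asymp|\lambda|$ and $\rho_t\asymp1+t|\lambda|^2$, so the $i$th integrand is at most a constant times
\[
 |\lambda|^{i+2-p}\bigl(r^i+\Delta(1+t|\lambda|^2)^{1-i}\bigr).
\]
As $r|\lambda|\le2$, the first part contributes $O(1)$. The second contributes $O(\Delta|\lambda|^{3-p})$ if $i\le2$, and $O(\Delta|\lambda|^{i-p})$ if $3\le i\le p+2$. Both are $O(\Delta|\lambda|^2)$.

Case II: $t>1/|\lambda|$. Here $\kappa_t|\lambda|\gs1$, so $|v_t|\asymp\rho_t\asymp\beta_t\ls|\lambda|$ and $|v_t|^iw_i(v_t)\ls\beta_t$. By \eqref{beta}, the integrand is at most a constant times
\[
 |\lambda|^{-p-1}(|b|+t^{-1})^2\,\kappa_t^{-1}(\beta_t+\beta_t^{1/2}).
\]
For $t\le1$ this is $O(|\lambda|^{-p-1}t^{-4})$. For $t\ge1$ it is $O\bigl((|b|+t^{-1})^2(\beta_t/\kappa_t)^{1/2}\bigr)=O(t^{-3})$, again by \eqref{beta}. Both ranges contribute $O(1)$. \proofend

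\begin{Pro}\label{inv}
Let $\{x\}$ denote the fractional part of $x$. For $\Re\lambda=1$,
\begin{equation}\label{inversion}
 F^{(p)}(\lambda)=\frac{\phi^{(p)}(\lambda)}\Delta+\sum_{i=1}^{p+2}\int_0^\infty\bigl(1-\{t/\Delta\}\bigr)\,\ell_i(t,\lambda)\,\phi^{(i)}(v_t(\lambda))\,\dd t .
\end{equation}
\end{Pro}

\pf For $\Re\lambda>0$ let $H(t):=\phi(v_t(\lambda))=\int_t^{t+\Delta}F(v_u(\lambda))\,\dd u$. Integrate by parts on each interval $[k\Delta,(k+1)\Delta]$. The terms $H'(k\Delta)$ telescope, and
\[
 \int_0^{N\Delta}(1-\{t/\Delta\})H''(t)\,\dd t=F(\lambda)-\frac{\phi(\lambda)}\Delta+\Bigl(\frac{H(N\Delta)}\Delta-F(v_{N\Delta}(\lambda))\Bigr).
\]
Since $v_t(\lambda)\to b^-/c$, the last bracket tends to zero locally uniformly in $\lambda$, and so do its derivatives. Differentiate $p$ times and let $N\to\infty$. The integrals converge absolutely by Lemmas \ref{phib} and \ref{stab}. \proofend

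We now define the estimator. Take $h\in(0,1]$ and $(\wt b,\wt c)\in\cB$, and mark the objects computed from $(\wt b,\wt c)$ by a tilde. Let $A\ge1$ be a large constant, depending only on $s$ and $K$, which is chosen in the proof of Lemma \ref{noise}. Guided by \eqref{LT}, we estimate $\ee^{-\phi}$ by
\[
 \wh g(\zeta):=\frac{\Delta}{S(Aq)}\sum_{k<n}\exp\{-AqX_k-\zeta X_{k+1}+\wt v(\zeta)X_k\}.
\]
Let $\wh\phi_i(\zeta)$ be the projection of $-(\log\wh g)^{(i)}(\zeta)$ onto the closed disc of radius $Aw_i(\zeta)$ about zero, and put $\wh\phi_i(\zeta):=0$ if $\wh g(\zeta)=0$. Let $\wh F_p(\lambda)$ be the right hand side of \eqref{inversion} with $\wh\phi_i,\wt\ell_i,\wt v_t$ in place of $\phi^{(i)},\ell_i,v_t$. Fix an even function $\cK\in C_c^\infty((-1,1))$ that equals $1$ near zero, and put
\begin{equation}\label{mh}
 \wh m_{h,\wt b,\wt c}(z):=\frac{(-1)^{p-1}}{2\pi z^p}\int_\RR\ee^{(1+\ii x)z}\,\wh F_p(1+\ii x)\,\cK(hx)\,\dd x,\qquad z\in I .
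\end{equation}

\begin{Def}\label{est}
Let $\wh\Psi$ be the function $\Psi$ with $S$ in place of $\Gamma$. Let $\wh h$ be the smallest $h\in\{1,\frac12,\frac14,\dots\}$ with $\wh\Psi(h)\ge1$, and $\wh h:=1$ if there is none. Let $(\wh b,\wh c)$ be the estimator of Proposition \ref{prelim}. The estimator $\wh m$ is the real part of $\wh m_{\wh h,\wh b,\wh c}$, truncated to $[0,K]$.
\end{Def}

This definition uses neither $\nu$, nor $\delta$, nor the sign of $b$.

\section{Upper bound for the error of the estimator}\label{S5}

\begin{Thm}\label{upper}
We have $\|\wh m-m\|_{L^2(I)}=\OP(h_\theta^s)$, that is,
\[
 \lim_{L\to\infty}\ \sup_{n,\Delta}\ \sup_{\theta\in\Theta}\ \PP_\theta\bigl(\|\wh m-m\|_{L^2(I)}>Lh_\theta^s\bigr)=0 .
\]
\end{Thm}

The proof rests on a pointwise bound.

\begin{Lem}\label{noise}
Let $h$ and $(\wt b,\wt c)$ be deterministic. Put $d:=|\wt b-b|+|\wt c-c|$ and $\cE:=\{U(q)\le LS(Aq)\}$. For $\rho>0$, $|\zeta|\le C_0/h$ and $1\le i\le p+2$,
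\[
 \bigl\|\mathbf 1_{\cE}\,(\wh\phi_i(\zeta)-\phi^{(i)}(\zeta))\bigr\|_{L^2(\PP)}
 \ls L\,w_i(\zeta)(1+\rho^{-1/2})\Bigl(\frac{B}{\sqrt{\Gamma(q)}}+d\Bigr),\qquad
 B:=\frac{(1+\Delta|\zeta|)^\nu}{(1+\Delta\rho)^{\nu/2}} .
\]
\end{Lem}

\pf Put $\eta:=\wt v-v$ and $\xi_k(\zeta):=\exp\{-\zeta X_{k+1}+v(\zeta)X_k+\phi(\zeta)\}-1$. Then
\begin{equation}\label{Xi}
 \Xi:=\wh g\,\ee^{\phi}-1=\frac{1}{S(Aq)}\Bigl(\Delta\sum_{k<n}\ee^{-AqX_k}(\ee^{\eta X_k}-1)+\Delta\sum_{k<n}\ee^{-AqX_k}\ee^{\eta X_k}\xi_k\Bigr).
\end{equation}
By \eqref{LT}, the $\xi_k$ and their derivatives are martingale differences, and
\begin{equation}\label{cov}
 \EE\bigl(|\xi_k^{(j)}(\zeta)|^2\,\big|\,X_k=y\bigr)=\partial_z^j\partial_{z'}^j\bigl(\ee^{y\cC_v+\cC_\phi}-1\bigr)\big|_{(z,z')=(\zeta,\bar\zeta)},
\end{equation}
where $\cC_f(z,z'):=f(z)+f(z')-f(z+z')$. By \eqref{split}, $\ee^{\cC_\phi(\zeta,\bar\zeta)}\ls B^2$. By Lemma \ref{phib}, the derivatives of $\cC_\phi$ of total order $i\ge1$ are $O(w_i)$ at $(\zeta,\bar\zeta)$. Further,
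\[
 \cC_v(z,z')=\ee^{-b\Delta}\kappa\cdot\frac{z}{1+\kappa z}\cdot\frac{z'}{1+\kappa z'}\cdot\frac{2+\kappa(z+z')}{1+\kappa(z+z')}.
\]
Consider the discs of radius $\rho':=\rho+\epsilon/(r+\Delta)$ about $\zeta$ and $\bar\zeta$. For a small constant $\epsilon$ we have $\Re(\kappa z)\ge-1/4$ on them, whatever the point of $\cB$ that defines $\kappa$. We also have $|z|\ls1/r$, so $|z/(1+\kappa z)|\ls1/(r+\Delta)$. Therefore $|\cC_v|\ls q$ on these discs. Since $|\nabla_{b,c}v|\ls\Delta|v|+\Delta|v|^2$, also $|\eta|\ls dq$ there.

Next, $(\rho')^{-i}\ls w_i(\zeta)$, because $\rho'\gs1/r$ if $\Delta\le r$, and $\rho'\gs(1+\Delta\rho)/\Delta$ otherwise. By Cauchy's estimate, the derivatives of order $i\ge0$ of $\cC_v$ at $(\zeta,\bar\zeta)$ are $O(qw_i)$, and those of $\eta$ at $\zeta$ are $O(dqw_i)$. With \eqref{w} and \eqref{cov} we obtain, for $0\le j\le p+2$,
\[
 |\partial^j(\ee^{\eta y}-1)|\ls d\,w_j\ee^{Cqy},\qquad
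 \EE\bigl(|\partial^j(\ee^{\eta y}\xi_k)|^2\,\big|\,X_k=y\bigr)\ls B^2w_{2j}\ee^{Cqy}.
\]
Here $C$ does not depend on $A$. Choose $A\ge C+1$ so large that also $|\phi^{(i)}|\le Aw_i$ in Lemma \ref{phib}.

The $j$th derivative of the first sum in \eqref{Xi} is then $O(dw_jS(q))$. That of the second sum has second moment $O(\Delta B^2w_{2j}U(q))$, by orthogonality. Put $Z:=\sum_{j=0}^{p+2}|\Xi^{(j)}(\zeta)|/w_j(\zeta)$. By \eqref{w}, Lemma \ref{size} and Corollary \ref{Sq},
\[
 \|\mathbf 1_\cE Z\|_{L^2(\PP)}\ls L(1+\rho^{-1/2})\bigl(B\,\Gamma(q)^{-1/2}+d\bigr).
\]
It remains to see that $|\wh\phi_i-\phi^{(i)}|\ls Zw_i$. If $Z\le1/2$, then $|(\log(1+\Xi))^{(i)}|\ls Zw_i$ by \eqref{w}, and the projection does not increase the error. If $Z>1/2$, the error is at most $2Aw_i\le4AZw_i$. \proofend

\noindent{\bf Proof of Theorem \ref{upper}.}
It suffices to prove tightness along a subsequence of an arbitrary sequence of triples $(\theta,n,\Delta)$. Since $|\wh m-m|\le K$ on $I$, we may assume $h_\theta\to0$.

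Then $\Gamma(\Delta/h_\theta^2)\to\infty$ by \eqref{Psi}. By Corollary \ref{Sq}, $\wh\Psi(h_\theta)$ and its reciprocal are tight. Since $\wh\Psi(xh)\ge x\wh\Psi(h)$ for $x\ge1$, the same holds for $\wh h/h_\theta$. We combine this with Proposition \ref{prelim} and use Le Cam's discretization device. Outside an event of arbitrarily small probability, $(\wh h,\wh b,\wh c)$ is one of a bounded number of deterministic triples $(h,\wt b,\wt c)$ with $h\asymp h_\theta$ and $d\ls T^{-1/2}$. From now on the constants may depend on that probability, and it is enough to treat one such triple. Note that $\Psi(h)\asymp1$.

We first check that
\begin{equation}\label{cap}
 (1+\Delta/h)^{-2\nu}\,\Gamma(q)\gs\Gamma(\Delta/h^2).
\end{equation}
If $r=h$, this is \eqref{doubling}. Otherwise $\Delta<h^p$, so $q\le\Delta^{1-2/p}\le\Delta^{1/2}\wedge h^{2s+1}$ and $\Delta\le\Delta/h^2\le1$. For $b\ne0$ we get $\Gamma(q)\ge\Gamma(\Delta)/2\ge\Gamma(\Delta/h^2)/2$. For $b=0$ we get $\Gamma(q)\gs T\wedge h^{-2s-1}\gs\Gamma(\Delta/h^2)$, because $\Psi(h)\asymp1$. This proves \eqref{cap}.

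In particular $\Gamma(q)\to\infty$. By \eqref{doubling}, Lemma \ref{size} and Corollary \ref{Sq}, the event $\cE$ has probability close to one if $L$ is a large constant.

Apply Proposition \ref{inv} to the true $F$ and the pair $(\wt b,\wt c)$. The corresponding function $\wt\phi=\int_0^\Delta F(\wt v_t)\,\dd t$ satisfies $|\wt\phi^{(i)}-\phi^{(i)}|\ls dw_i$ by Lemma \ref{phib}. Now use Lemmas \ref{noise} and \ref{stab}, Minkowski's inequality, \eqref{cap} and $\Gamma\le T$. For $|x|\le1/h$ we obtain
\[
 \bigl\|\mathbf 1_\cE\,(\wh F_p-F^{(p)})(1+\ii x)\bigr\|_{L^2(\PP)}\ls(1+\Delta/h^2)\,\Gamma(\Delta/h^2)^{-1/2}\asymp h^{s+1/2}.
\]
Let $m_h$ be \eqref{mh} with $F^{(p)}$ in place of $\wh F_p$. By Plancherel's theorem,
\[
 \EE\bigl(\mathbf 1_\cE\,\|\wh m_{h,\wt b,\wt c}-m_h\|_{L^2(I)}^2\bigr)\ls h^{2s}.
\]

Finally, $(-1)^{p-1}F^{(p)}(1+\ii x)$ is the Fourier transform of $z^p\ee^{-z}m(\dd z)$. This measure has bounded mass, and its density on $I'$ has bounded $C^s$ norm. The function $z^p\ee^{-z}m_h(z)$ is its convolution, at scale $h$, with a Schwartz kernel of integral one whose higher moments all vanish. Hence $\sup_I|m_h-m|\ls h^s$. \proofend

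\section{Minimax lower bound}\label{S6}

The rate of Theorem \ref{upper} cannot be improved near any BAJD, even if $a,b,\sigma$ are known. Every triple $(b,\nu,\delta)$ with $\delta>\nu\ge0$ belongs to some BAJD. Let $\Exp(\mu)$ be the exponential law with mean $\mu$.

\begin{Thm}\label{lower}
Let $\theta_0=(a,b,c,m_0,y_0)$ with $m_0=\iota\Exp(\mu)$, $\iota,\mu>0$, and let $\epsilon_0>0$. Let $\cN$ be the set of parameters with the same $a,b,c,y_0,\delta$ for which $m-m_0$ has a density supported in $I$ of $C^s$ norm at most $\epsilon_0$. There is $\epsilon_1>0$ such that, for all $n$ and $\Delta$,
\[
 \inf_{\wt m}\ \sup_{\theta\in\cN}\ \PP_\theta\bigl(\|\wt m-m\|_{L^2(I)}\ge\epsilon_1h_\theta^s\bigr)\ge\frac18,
\]
where the infimum is over all estimators based on $X_0,\dots,X_n$.
\end{Thm}

Note that $\cN\subset\Theta$ for large $K$, and that $h_\theta$ is constant on $\cN$. In this section the constants may depend on $\theta_0$ and $\epsilon_0$. We fix an integer $M>\delta+1$.

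For a signed measure $\xi$ and a finite measure $\Lambda$, put
\[
 \|\xi\|_\Lambda:=\|\dd\xi/\dd\Lambda\|_{L^2(\Lambda)}=\sup\{\xi(f):f\text{ bounded},\ \Lambda(f^2)\le1\},
\]
which is infinite unless $\xi\ll\Lambda$. Thus $\chi^2(P'\,|\,P)=\|P'-P\|_P^2$. This norm decreases when $\Lambda$ increases. The Cauchy--Schwarz inequality gives, for any mixing measure $\varpi$,
\begin{equation}\label{CS}
 \Bigl\|\int\xi_x\,\varpi(\dd x)\Bigr\|^2_{\int\Lambda_x\varpi(\dd x)}\le\int\|\xi_x\|_{\Lambda_x}^2\,\varpi(\dd x),\qquad
 \|\xi*\xi'\|_{\Lambda*\Lambda'}\le\|\xi\|_\Lambda\|\xi'\|_{\Lambda'} .
\end{equation}
We identify a function $f$ with the measure $f(z)\,\dd z$, and write $fQ:=\int f(z)Q(z,\cdot)\,\dd z$. From now on $\Lambda:=\Delta^{-1}\int_0^\Delta m_0Q_t\,\dd t$.

\begin{Lem}\label{four}
Let $f$ be smooth and supported in $I$. For $0\le t\le\Delta$, $l\ge4M+1$ and $h>0$,
\begin{enumerate}
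\item[\rm(i)] $\|fQ_t\|_\Lambda+\|fQ_t^{(M)}\|_\Lambda\ls\|f\|_2$;
\item[\rm(ii)] $\|f^{(M)}Q_\Delta\|_\Lambda\ls\Delta^{-M/2}\|f\|_2$;
\item[\rm(iii)] $\|\gamma_l*(f^{(M)}Q_t)\|_{\gamma_l*\Lambda}\ls(\Delta^2l)^{-M/2}\|f\|_2$;
\item[\rm(iv)] $\|\gamma_\nu*f^{(M)}\|_{\gamma_\nu*\Lambda}\ls(h/\Delta)^\nu\bigl(\|f^{(M)}\|_2+h^{-M}\|f\|_2\bigr)$.
\end{enumerate}
\end{Lem}

\pf (i) With $\mu_t:=\kappa_t+\mu\ee^{-bt}$, a comparison of Laplace transforms gives
\[
 \Exp(\mu)Q_t=\frac{\kappa_t}{\mu_t}\mathsf D_0+\Bigl(1-\frac{\kappa_t}{\mu_t}\Bigr)\Exp(\mu_t),\qquad
 \Exp(\mu)Q_t^{(M)}=\gamma_{M-1,t}*\Exp(\mu_t).
\]
There are constants $\epsilon,\mu_*>0$ such that $\mu_t\ge\kappa+\mu_*$ for $t\in[(1-\epsilon)\Delta,\Delta]$. Put $\vartheta:=1/(\kappa+\mu_*)\asymp1$. Then
\begin{equation}\label{Lam}
 \Lambda\gs\Delta\,\mathsf D_0+\ee^{-\vartheta x}\,\dd x\qquad\text{on }[0,\infty).
\end{equation}
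Apply the two formulas again with $\mu':=\mu_*\ee^{-|b|}$ in place of $\mu$. We have $1\ls\mu'_t\le1/\vartheta$, and $\int\ee^{\vartheta x}\gamma_{M-1,t}(\dd x)=(1-\vartheta\kappa_t)^{1-M}\ls1$. Since $\mathbf 1_I\ls\Exp(\mu')$, it follows that $\mathbf 1_IQ_t+\mathbf 1_IQ_t^{(M)}\ls\Lambda$. Now use the first inequality in \eqref{CS}.

(ii) By \eqref{mix} and integration by parts, $f^{(M)}Q_\Delta=(-1)^M\sum_j\int f(z)\,\partial_z^M\pi_j(\beta z)\,\dd z\;\gamma_j$. Differentiating the identity $\sum_j\pi_j(x)\pi_j(x')/\pi_j(x_0)=\ee^{(x-x_0)(x'-x_0)/x_0}$ gives
\[
 \sum_j\frac{(\partial_z^M\pi_j(\beta z))^2}{\pi_j(\beta z)}=M!\,(\beta/z)^M\ls\Delta^{-M},\qquad z\in I .
\]
We conclude by \eqref{CS} and $\mathbf 1_IQ_\Delta\ls\Lambda$.

(iii) Comparing Laplace transforms, $\gamma_l*(f^{(M)}Q_t)=\ee^{-Mbt}\,\gamma_l^{(M)}*(fQ_t^{(M)})$, where $\gamma_l^{(M)}$ is the $M$th derivative of the density. By \eqref{CS} and (i), it suffices to show that $\|\gamma_l^{(M)}\|_{\gamma_l}\ls(\kappa^2l)^{-M/2}$. By scaling we may take $\kappa=1$. The ratio $\gamma_l^{(M)}/\gamma_l$ is a linear combination of products of derivatives $(\log\gamma_l)^{(i)}$ whose orders add up to $M$. These equal $(l-1-x)/x$ for $i=1$ and are $O(lx^{-i})$ for $i\ge2$. Their norms in $L^{2M/i}(\gamma_l)$ are thus $O(l^{-i/2})$, and H\"older's inequality applies.

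(iv) The function $\gamma_\nu*f^{(M)}$ vanishes to the left of $\inf I$. To the right of this point, $\gamma_\nu*\Lambda\gs\ee^{-\vartheta x}\,\dd x$ by \eqref{Lam}. On the line $\rho=-\vartheta/2$ we have $|1+\kappa\zeta|\ge\kappa|\zeta|$. Let $\mathsf Lf$ be the Laplace transform of $f$. By Plancherel's theorem, the square of the left hand side of (iv) is at most a constant times
\[
 \int_{\rho=-\vartheta/2}|\Delta\zeta|^{-2\nu}\,|\zeta^M\mathsf Lf(\zeta)|^2\,|\dd\zeta| .
\]
Use $|\zeta|^{-2\nu}\le h^{2\nu}(1+|h\zeta|^{-2M})$ and Plancherel's theorem again. \proofend

\begin{Lem}\label{sum}
For $j_0\ge1$,
\[
 \Delta\sum_{k<n}\EE\sum_{j\ge0}\pi_j(\beta X_k)(1+j/j_0)^{-M}\ls1+\Gamma\bigl(1/(\Delta j_0)\bigr).
\]
\end{Lem}

\pf We have $(1+j/j_0)^{-M}\ls\int_0^1x^{M-1}\ee^{-xj/j_0}\,\dd x$. For $x\le1$,
\[
 \sum_j\pi_j(\beta y)\ee^{-xj/j_0}=\exp\{-\beta y(1-\ee^{-x/j_0})\}\le\ee^{-xy/(C\Delta j_0)} .
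\]
So the left hand side is $O\bigl(\int_0^1x^{M-1}U(x/(C\Delta j_0))\,\dd x\bigr)$. Apply Lemma \ref{size} and \eqref{doubling}, recalling that $M>\delta+1$. \proofend

\noindent{\bf Proof of Theorem \ref{lower}.}
Let $h:=h_\theta\wedge h_0$ with a small constant $h_0$. Then $h\asymp h_\theta$ and $\Psi(h)\le1$. Choose $N\asymp1/h$ disjoint intervals $(z_i,z_i+h)\subset I$ and a non-zero function $\varphi\in C_c^\infty((0,1))$. Put
\[
 g_i(z):=h^{s+2}\varphi^{(2M)}\Bigl(\frac{z-z_i}h\Bigr),\qquad \psi_i:=(czg_i)''+(bzg_i)',\qquad
 m_\omega:=m_0+\epsilon\sum_i\omega_i\psi_i,
\]
for $\omega\in\{0,1\}^N$. The moments of $g_i$ and $\psi_i$ of orders less than $2M$ vanish, and $\|\psi_i\|_2\asymp h^{s+1/2}$. For small $\epsilon$, each $m_\omega$ defines a point of $\cN$, has mass $\iota$, and lies between $m_0/2$ and $2m_0$.

Let $\omega$ and $\omega'$ differ in one coordinate, whose index we drop. Put $\Lambda_\omega:=\Delta^{-1}\int_0^\Delta m_\omega Q_t\,\dd t$. Since $\mathsf L\psi=-R\cdot(\mathsf Lg)'$, we have $\Lambda_{\omega'}-\Lambda_\omega=\pm\epsilon\Phi$, where
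\begin{equation}\label{Phi}
 \Phi:=\frac1\Delta\int_0^\Delta\psi Q_t\,\dd t=\frac{gQ_\Delta-g}\Delta .
\end{equation}
By \eqref{LT} and \eqref{split}, the transition law under $m_\omega$ is
\[
 P^\omega(y,\cdot)=Q_\Delta^{(\nu)}(y,\cdot)*\ee^{-\iota\Delta}\sum_{k\ge0}\frac{\Delta^k}{k!}\Lambda_\omega^{*k}.
\]
We have $\Lambda_\omega^{*k}\ge2^{-k}\Lambda^{*k}$. Also, $\Lambda_{\omega'}^{*k}-\Lambda_\omega^{*k}$ is the convolution of $\pm\epsilon\Phi$ with a positive measure bounded by $k2^{k-1}\Lambda^{*(k-1)}$. As $\sum_{k\ge1}k^28^k\iota^{k-1}\Delta^k/k!\ls\Delta$, formulas \eqref{CS} and \eqref{mix} give
\begin{equation}\label{chi}
 \chi^2\bigl(P^{\omega'}(y,\cdot)\,\big|\,P^\omega(y,\cdot)\bigr)\ls\epsilon^2\Delta\sum_j\pi_j(\beta y)\,\Omega_j,\qquad
 \Omega_j:=\|\gamma_{\nu+j}*\Phi\|^2_{\gamma_{\nu+j}*\Lambda}.
\end{equation}

Put $E:=h^{2s+1}(1+\Delta/h^2)^{-2}$. The $M$-fold primitives of $\psi$ and $g$ are supported in $I$, and their $L^2$ norms are $O(h^{s+M+1/2})$ and $O(h^{s+M+5/2})$. Use the first form of \eqref{Phi} if $\Delta\le h^2$, and the second form otherwise. Parts (i) and (iii) of Lemma \ref{four} give
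\[
 \Omega_0\le\|\Phi\|_\Lambda^2\ls E,\qquad \Omega_j\ls E\,\Bigl(\frac{h^2}{\Delta^2j}\Bigr)^M\quad\text{for } j>4M .
\]
If $h<\Delta$, parts (ii) and (iv), applied to the $M$-fold primitive of $g$, improve the first bound to
\[
 \Omega_0\ls E\bigl((h^2/\Delta)^M+(h/\Delta)^{2\nu}\bigr)\ls E\,(h/\Delta)^{2\nu}.
\]
Moreover $\Omega_j\le\Omega_0$ by \eqref{CS}. Put $j_0:=(1+h/\Delta)^2$, and distinguish $j\le4Mj_0$ from $j>4Mj_0$. In both cases
\[
 \Omega_j\ls E\,(1+\Delta/h)^{-2\nu}\,(1+j/j_0)^{-M}.
\]

The Kullback--Leibler divergence is at most the $\chi^2$ divergence, and it obeys the chain rule. By \eqref{chi}, Lemma \ref{sum} and \eqref{doubling}, the Kullback--Leibler divergence between the laws of $(X_0,\dots,X_n)$ under $\omega'$ and $\omega$ is at most a constant times
\[
 \epsilon^2E\,(1+\Delta/h)^{-2\nu}\Bigl(1+\Gamma\Bigl(\frac{\Delta}{(h+\Delta)^2}\Bigr)\Bigr)\ls\epsilon^2(1+\Psi(h))\le2\epsilon^2 .
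\]
For small $\epsilon$, their total variation distance is therefore at most $1/2$.

Given $\wt m$, let $m_{\wt\omega}$ be the nearest of the $m_\omega$ in $L^2(I)$. By Assouad's lemma \cite[Theorem 2.12]{Tsy}, for some $\omega$ the expected Hamming distance between $\wt\omega$ and $\omega$ is at least $N/4$. So this distance is at least $N/8$ with probability at least $1/8$. On that event $\|\wt m-m_\omega\|_{L^2(I)}\ge\frac12\|m_{\wt\omega}-m_\omega\|_2\gs\epsilon h^s$. \proofend

\section{Estimation of the drift parameter $a$}\label{S7}

In this section $\Delta$ and $\alpha\in[0,1)$ are fixed, and all constants may depend on them. Let $\Theta_\alpha$ be the set of $\theta\in\Theta$ with $m((z,\infty))\le Kz^{-\alpha}$ for $z\in(0,1]$. Put
\[
 h_*:=\Gamma(1)^{-1/(2-2\alpha+\nu)}.
\]
Small jumps can imitate the drift except very close to zero. The problem therefore resembles the estimation of a tail index, for which see Hall and Welsh \cite{HW}.

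\begin{Thm}\label{thma}
{\rm(i)} There is an estimator $\wh a$ with $\wh a-a=\OP(h_*^{1-\alpha})$ uniformly on $\Theta_\alpha$.

\noindent{\rm(ii)} Let $\theta_0$ be as in Theorem \ref{lower}, with $a>0$, let $h_*$ be computed at $\theta_0$, and let $K$ be large. There is $\epsilon_1>0$ with the following property. For every $n$ there are $\theta_1,\theta_2\in\Theta_\alpha$ with the same $b,c,y_0,\delta$ as $\theta_0$ and with $a_1,a_2\le a$, such that every estimator $\wt a$ satisfies
\[
 \max_{i=1,2}\PP_{\theta_i}\bigl(|\wt a-a_i|\ge\epsilon_1h_*^{1-\alpha}\bigr)\ge\tfrac14 .
\]
\end{Thm}

\pf (i) Let $h$ be the smallest element of $\{1,\frac12,\frac14,\dots\}$ with $h^{2-2\alpha}S(1/h)\ge1$, and $h:=1$ if there is none. Compute $\wh\phi_1$ from $(h,\wh b,\wh c)$, and let $\wh a$ be $\wh c\,\wh\phi_1(1/h)/h$, truncated to $[0,K]$. We may assume $h_*\to0$. Since $h_*^{2-2\alpha}\Gamma(1/h_*)=1$, the argument of Theorem \ref{upper} reduces the claim to deterministic $h\asymp h_*$ and $d\ls T^{-1/2}$.

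For real $\zeta\ge1$ we have $R(\zeta)\phi'(\zeta)=F(\zeta)-F(v(\zeta))=a\zeta+O(\zeta^\alpha)$. Hence $c\,\phi'(1/h)/h=a+O(h^{1-\alpha})$. Apply Lemma \ref{noise} at $\zeta=1/h$, where $q\asymp1$, $w_1\le2h$ and $B\asymp h^{-\nu/2}$. The remaining error has order $h^{-\nu/2}\Gamma(1)^{-1/2}+d\ls h_*^{1-\alpha}$.

(ii) Let $h:=h_*\wedge h_0$ and $\eta:=\epsilon h^{1-\alpha}$, with small constants $h_0$ and $\epsilon$. With $M$ as in Section \ref{S6} and $e_l:=(-1)^{l-1}\binom Ml$, put
\[
 \cG(z):=\sum_{l=1}^Me_l\log(1+lz),\qquad \xi:=\eta\sum_{l=1}^Me_l\Bigl(b-\frac c{lh}\Bigr)\Exp(lh).
\]
We have $\sum_le_l=1$ and $\sum_le_ll^k=0$ for $1\le k<M$. Hence, on $\Re z\ge-1/(2M)$, the function $\Re\cG$ is bounded below and $|\cG'(z)|\ls|z|^{M-1}\wedge|z|^{-1}$.

Let $\xi=\xi_2-\xi_1$ be the Jordan decomposition, and set $m_i:=m_0+\xi_i$ and $a_i:=a-\int z\,\xi_i(\dd z)$. The density of $\xi_i$ is $O(\epsilon h^{-1-\alpha}\ee^{-z/(Mh)})$, so $\theta_i\in\Theta_\alpha$. Further, $a_2-a_1=c\eta$, and $\nu_1:=a_1/c=\nu-O(\eta)\ge\nu/2$. A direct computation gives $F_2-F_1=\eta R(\zeta)\,\partial_\zeta\cG(h\zeta)$. In the variable $x:=\kappa\zeta/(1+\kappa\zeta)$, the two functions $\phi$ therefore differ by $\eta f(x)$, where
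\[
 f(x):=\cG\Bigl(\frac{hx}{\kappa(1-x)}\Bigr)-\cG(h\beta x).
\]
On the unit disc $f$ is holomorphic, $\Re f\ge-C$, and $|f'(x)|\ls|1-x|^{-1}(1\wedge h/|1-x|)^M$. It vanishes to order $M$ at zero, so $\ee^{-\eta f}-1=\sum_{k\ge M}d_kx^k$. By Parseval's identity, with $\mathsf A$ the area measure,
\[
 \sum_kd_k^2\,k^{1-\nu_1}\ls\eta^2\int_{|x|<1}|f'(x)|^2(1-|x|)^{\nu_1}\,\mathsf A(\dd x)
 \ls\eta^2\int_0^2t^{\nu_1-1}(1\wedge h/t)^{2M}\,\dd t\ls\eta^2h^\nu .
\]
In the last step we used $h^{\nu_1}\asymp h^\nu$.

For $l>0$ write $(l)_k:=l(l+1)\cdots(l+k-1)$. The function $(1+\kappa\zeta)^{-l}x^k$ is the Laplace transform of the measure whose density with respect to $\gamma_l$ is the Laguerre polynomial $\frac{k!}{(l)_k}L_k^{(l-1)}(\cdot/\kappa)$. These densities are orthogonal in $L^2(\gamma_l)$, with squared norms $k!/(l)_k$. The transition law under $\theta_1$ is the convolution of $\sum_j\pi_j(\beta y)\gamma_{\nu_1+j}$ with a probability measure. Its Laplace transform is multiplied by $\ee^{-\eta f}$ under $\theta_2$. By \eqref{CS}, the $\chi^2$ divergence of the two transition laws is at most
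\[
 \sum_j\pi_j(\beta y)\sum_{k\ge M}\frac{d_k^2\,k!}{(\nu_1+j)_k}\ls\eta^2h^\nu\sum_j\pi_j(\beta y)(1+j)^{-M}.
\]
Here we used $k!/(\nu_1)_k\asymp k^{1-\nu_1}$ and $(\nu_1)_k/(\nu_1+j)_k\ls(1+j)^{-M}$ for $k\ge M$.

By Lemma \ref{sum}, the Kullback--Leibler divergence between the two laws of the sample is $O(\eta^2h^\nu\Gamma(1))=O(\epsilon^2)$. For small $\epsilon$ their total variation distance is at most $1/2$. Since $a_2-a_1\asymp\epsilon h_*^{1-\alpha}$, the claim follows. \proofend

\section{Minimax rates in the subcritical case}\label{S8}

In the last three sections, the minimax rate for $m$ means the order of $h_\theta^s$, in the sense of Theorems \ref{upper} and \ref{lower}. The minimax rate for $a>0$ means the order of $h_*^{1-\alpha}$, in the sense of Theorem \ref{thma}.

\begin{Thm}
If $b>0$, the minimax rate for $m$ is
\[
 T^{-\frac s{2s+1}}+\Bigl(\frac{\Delta^{\nu+2}}T\Bigr)^{\frac s{2s+2\nu+5}} .
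\]
At a fixed step, the minimax rates for $m$ and $a$ are $n^{-s/(2s+2\nu+5)}$ and $n^{-(1-\alpha)/(2-2\alpha+\nu)}$.
\end{Thm}

\pf Here $\Psi(h)\asymp\min\{Th^{2s+1},\,T\Delta^{-\nu-2}h^{2s+2\nu+5}\}$ and $\Gamma(1)=T$. \proofend

The first term is the classical rate for directly observed jumps, see Figueroa-L\'opez and Houdr\'e \cite{FH}. Discrete data attain it if and only if $\Delta=O(T^{-2/(2s+1)})$, whatever the Feller index.

\section{Minimax rates in the critical case}\label{S9}

\begin{Thm}
Let $b=0$, and let the constants depend on $\delta$. The minimax rate for $m$ is
\begin{align*}
 &T^{-\frac s{2s+1}}+\Bigl(\frac{\Delta^\delta}{T^{1-\delta}}\Bigr)^{\frac s{2s+2\delta+1}}+\Bigl(\frac{\Delta^{\nu+2}}{T^{1-\delta}}\Bigr)^{\frac s{2s+2\nu+5}}&&\text{if }\delta<1,\\
 &T^{-\frac s{2s+1}}+\Delta^{\frac s{2s+3}}&&\text{if }\delta>1 .
\end{align*}
At a fixed step, the minimax rates for $m$ and $a$ are the subcritical ones with $n$ replaced by $n^{1-\delta}$ if $\delta<1$, by $\log n$ if $\delta=1$, and by $1$ if $\delta>1$.
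\end{Thm}

\pf For $\delta\ne1$ and $d:=\delta\wedge1$, formula \eqref{Gamma} gives
\[
 (1+q)^{-2}\Gamma(q)\asymp\min\{T,\ T^{1-d}q^{-d},\ T^{1-d}q^{-\nu-2}\}.
\]
So $h_\theta$ has the order of the largest of the three corresponding roots. For $d=1$ the third root is at most the second. At a fixed step, $\Psi(h)\asymp h^{2s+2\nu+5}\Gamma(1)$ for $h\ls1$, and $\Gamma(1)=\int_0^T(1+t)^{-\delta}\,\dd t$. \proofend

\section{Minimax rates in the supercritical case}\label{S10}

\begin{Thm}
If $b<0$, the minimax rate for $m$ is $\bigl(T\wedge\log(\ee/\Delta)\bigr)^{-s/(2s+1)}$. At a fixed step, neither $m$ nor $a$ has a uniformly consistent estimator.
\end{Thm}

\pf Let $T':=T\wedge\log(\ee/\Delta)$ and $h:=(T')^{-1/(2s+1)}$. Then $\Delta\le\Delta/h^2\ls\Delta^{1/2}$, so $\Gamma(\Delta/h^2)\asymp T'$ and $\Psi(h)\asymp1$. Moreover $\Gamma(1)=1$. \proofend

\appendix

\section{Estimation of the growth rate and the volatility}\label{App}

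We regress the first two conditional moments on the current state, using two groups of observations as in Wald's grouping method. The weights follow the idea of Wei and Winnicki \cite{WW}.

\begin{Pro}\label{prelim}
There is an estimator $(\wh b,\wh c)$, with values in a fixed maximal $T^{-1/2}$-separated subset of $\cB$, such that $|\wh b-b|+|\wh c-c|=\OP(T^{-1/2})$.
\end{Pro}

\pf We may assume that $T\to\infty$. Put $\tau:=\Delta\lceil1/\Delta\rceil\in[1,2]$, $N:=\lfloor T/\tau\rfloor$ and $Z_j:=Y_{j\tau}$. Let $\varrho:=\ee^{-b\tau}$, $\varsigma:=2\varrho\kappa_\tau$ and $D_j:=Z_{j+1}-\varrho Z_j$. By \eqref{LT}, there are bounded numbers $\alpha_1,\alpha_2$ with
\[
 \EE(D_j\,|\,Z_j)=\alpha_1,\qquad \EE(D_j^2\,|\,Z_j)=\varsigma Z_j+\alpha_2,\qquad \EE(D_j^4\,|\,Z_j)\ls(1+Z_j)^2 .
\]
The map $(b,c)\mapsto(\varrho,\varsigma)$ is bi-Lipschitz on $\cB$, uniformly in $\tau$. So it suffices to estimate $(\varrho,\varsigma)$ with error $\OP(N^{-1/2})$, and then to take the grid point whose image is nearest.

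Let $\cL:=\{j<N:Z_j\le K\}$, which contains $0$, and $\cH:=\{j<N:Z_j\ge2K\}$. A bar denotes the average over $j\in\cL$. With $Z_j^+:=Z_{j+1}$, define
\[
 \wh\varrho:=\frac{\sum_\cH(Z_j^+-\overline{Z^+})}{\sum_\cH(Z_j-\overline Z)},\qquad
 \wh\varsigma:=\frac{\sum_\cH(V_j-\overline V)/Z_j}{\sum_\cH(Z_j-\overline Z)/Z_j},\qquad V_j:=(Z_j^+-\wh\varrho Z_j)^2,
\]
with arbitrary values if $\cH$ is empty. Put $\Sigma:=\sum_\cH Z_j$ and $\Sigma':=\sum_\cH1/Z_j$. The two denominators are at least $\Sigma/2$ and $|\cH|/2$.

\emph{Step 1: with probability tending to one, $N/C\le|\cH|\le\Sigma\le\ee^{CN}$.}
The last inequality follows from $\EE Y_t\ls\ee^{2Kt}$. Since $\phi_{\tau/2}(1)\gs1$, we have $P_{\tau/2}(0,[1/C,\infty))\gs1$. By \eqref{mix}, $Q_{\tau/2}(y,[2K,\infty))\gs1$ for $y\ge1/C$. Hence $P_\tau(y,[2K,\infty))\gs1$ for all $y$. So $|\cH|$ dominates a binomial variable with $N-1$ trials and success probability $1/C$.

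\emph{Step 2: the low group.}
Put $U_\cL:=\sum_{j<N}P_{j\tau}(0,[0,K])\ge1$. We have $\EE|\cL|\le U_\cL$ and $U_\cL=\OP(|\cL|)$ by Lemma \ref{occ}; for $b<0$ the second claim holds because $U_\cL\ls1$ by Lemma \ref{size}. So the average over $\cL$ of martingale differences with bounded conditional variances on $\cL$ is $\OP(U_\cL^{-1/2})$. We claim that
\begin{equation}\label{Sig}
 \EE\Sigma'\ls(NU_\cL)^{1/2}.
\end{equation}
Taking a large constant $q$ gives $P_1(0,[0,K])\ge u_q(1)-\ee^{-qK}\gs1$. By \eqref{sandwich} and Lemma \ref{size}, $P_t(0,[0,K])\gs u_{\beta_1}(t-1)\gs u_1(t)$ for $t\ge1$. On the other hand,
\[
 \EE(1+Y_t)^{-1}\le\int_0^\infty\ee^{-q}u_q(t)\,\dd q\le2\int_0^1u_q(t)\,\dd q .
\]
Now use Lemma \ref{size}. If $b>0$, then $U_\cL\gs N$. If $b<0$, then $\EE\Sigma'\ls1$. If $b=0$, then with $\delta':=\delta\wedge\frac12$ we get $\EE\Sigma'\ls N^{1-\delta'}$ and $U_\cL\gs1\vee N^{1-\delta}\ge N^{1-2\delta'}$. This proves \eqref{Sig}. Consequently each of the above averages is $\OP(1)$, and its product with $\Sigma'$ is $\OP(N^{1/2})$.

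\emph{Step 3: the high group.}
Let $G:=\sum_\cH(D_j-\alpha_1)$. Let $G_l$ be the same sum, restricted to those $j$ with $\sum_{i\in\cH,\,i\le j}Z_i\le2^l$. The Burkholder--Rosenthal inequality gives $\EE G_l^4\ls4^l$, and $G=G_l$ on $\{2^{l-1}<\Sigma\le2^l\}$. Sum over the $O(N)$ values of $l$ allowed by Step 1. On the event of that step, $(G/\Sigma)^4$ has expectation $O(N^{-2})$ and $(G^2/\Sigma)^2$ has expectation $O(N)$. Thus $G/\Sigma=\OP(N^{-1/2})$ and $G^2/\Sigma=\OP(N^{1/2})$.

\emph{Step 4: conclusion.}
The error $e:=\wh\varrho-\varrho$ satisfies $|e|\le2(|G|+|\cH|\,|\overline D-\alpha_1|)/\Sigma$. Since $|\cH|^2\le\Sigma\Sigma'$, Steps 1--3 give
\[
 e=\OP(N^{-1/2}),\qquad e^2\Sigma=\OP(N^{1/2}).
\]
Write $V_j=\varsigma Z_j+\alpha_2+\epsilon_j-2eZ_jD_j+e^2Z_j^2$, where $\epsilon_j:=D_j^2-\varsigma Z_j-\alpha_2$. Then
\[
 \frac{|\cH|}2\,|\wh\varsigma-\varsigma|\le\Bigl|\sum_\cH\frac{\epsilon_j}{Z_j}\Bigr|+|\overline\epsilon|\,\Sigma'
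 +2|e|\bigl(|G|+CN+|\overline{ZD}|\,\Sigma'\bigr)+e^2(\Sigma+K^2\Sigma').
\]
The $\epsilon_j/Z_j$, $j\in\cH$, are martingale differences with bounded conditional variances. Further, $2|eG|\le e^2\Sigma+G^2/\Sigma$, $\overline{ZD}=\OP(1)$ and $\Sigma'\le N$. Every term on the right is therefore $\OP(N^{1/2})$, and $\wh\varsigma-\varsigma=\OP(N^{-1/2})$. \proofend

\end{document}
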